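\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\Dfp}{\mathsf{D^f_+}}
\newcommand{\shift}{\mathsf{\Sigma}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ps}{P}
\DeclareMathOperator{\bs}{I}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
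\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\title[The range of Shamash's formula]{Inert modules and the exact range of\\ Shamash's formula for Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poincar\'e series, inert module, quasi-complete intersection homomorphism, large homomorphism, Tate resolution}
\subjclass[2020]{Primary: 13D40. Secondary: 13D02, 13D07, 16E45.}

\begin{document}

\begin{abstract}
Let $\vp\colon Q\to R$ be a surjective map of local rings with kernel $I$, and let $\m$ be the maximal ideal of $Q$. Extending a theorem of Shamash, Pollitz and \c{S}ega proved that an $R$-module $M$ is inert by $\vp$ if $\vp$ is quasi-complete intersection and $I\subseteq\m\ann_Q(M)$. We prove inertness assuming only that $I\cap\m^2\subseteq\m\ann_Q(M)$ and that $\vp$ is surjective on homotopy Lie coalgebras in degrees at least three. For every other $\vp$, we show that the conclusion fails after adjoining indeterminates. The proofs rest on a necessary and sufficient condition, valid for all $\vp$, for every module over a given quotient of $R$ to be inert.
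\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the behavior of Poincar\'e series along a surjective homomorphism of local rings $\vp\colon(Q,\m,k)\to R$, whose kernel we call $I$. Lescot~\cite{Lescot} proved that every finitely generated $R$-module $M$ satisfies a coefficient-wise inequality
\[
\ps^R_M(t)\ps^Q_k(t)\preccurlyeq \ps^Q_M(t)\ps^R_k(t)\,,
\]
and called $M$ \emph{inert by $\vp$} when equality holds. Thus the Poincar\'e series of an inert module changes by the same factor as that of the residue field. When $I$ is generated by a regular sequence, there are two classical sufficient conditions for inertness. One is $I\cap\m^2\subseteq\m I$, due to Nagata~\cite{Nagata}. The other is $I\subseteq\m\ann_Q(M)$, due to Tate~\cite{Tate} for cyclic modules and to Shamash~\cite{Shamash} in general.

Both conditions remain sufficient for \emph{quasi-complete intersection} (q.c.i.) homomorphisms, whose definition is recalled in \ref{c:qci}. Avramov, Henriques and \c{S}ega~\cite{AHS} proved this for the first condition, and for the second it is the main theorem of Pollitz and \c{S}ega~\cite{PS}. For a q.c.i.\ map, inertness amounts to the formula
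\begin{equation}\label{e:formula}
\ps_M^R(t)\cdot\frac{(1-t)^{\edim R}}{(1-t^2)^{\depth R}}=\ps_M^Q(t)\cdot\frac{(1-t)^{\edim Q}}{(1-t^2)^{\depth Q}}\,.
\end{equation}

We weaken both hypotheses in the theorem of Pollitz and \c{S}ega, the one on $M$ and the one on $\vp$, and we prove a converse for each. Write $\pi_i(\vp)\colon\pi_i(Q)\to\pi_i(R)$ for the map induced on the indecomposables of Tor algebras; see \ref{c:pi}. A \emph{polynomial extension} of $\vp$ is a map $\vp'\colon(Q',\m')\to R'$ obtained by adjoining finitely many indeterminates to $Q$ and $R$ and localizing at the origin. Its kernel is $I'=IQ'$.

\begin{introthm}\label{intro:A}
Let $\vp\colon(Q,\m,k)\to R$ be a surjective homomorphism of local rings with kernel $I$.
\begin{enumerate}
\item Suppose $\pi_i(\vp)$ is surjective for all $i\ges3$. Then a finitely generated $R$-module $M$ is inert by $\vp$ whenever
\[
I\cap\m^2\subseteq\m\ann_Q(M)\,.
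\]
If $M$ is cyclic, this inclusion is also necessary.
\item Suppose $\pi_i(\vp)$ is not surjective for some $i\ges3$. Then there are a polynomial extension $\vp'$ and a cyclic $R'$-module $M$ of finite length, with $I'\cap\m'^2\subseteq\m'\ann_{Q'}(M)$, that is not inert by $\vp'$.
\end{enumerate}
\end{introthm}

This is proved as Theorem~\ref{t:main}, which also covers complexes. Part (1) applies to q.c.i.\ maps, to the large maps of Levin~\cite{Levin}, to every surjection from an arbitrary local ring onto a complete intersection, and to compositions of these. It contains all the sufficient conditions recalled above. Part (2) shows that, once indeterminates are allowed, formula \eqref{e:formula} \emph{characterizes} q.c.i.\ homomorphisms; see Corollary~\ref{cor:qci}. The indeterminates cannot be omitted, by Remark~\ref{r:variables}. Surjectivity of $\pi_i(\vp)$ has recently been studied by Soto Levins and Watson~\cite{SW}, in connection with an analog of a conjecture of Quillen.

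Both parts are deduced from the next result, proved in Section~\ref{s:criterion}. It places no restriction on $\vp$, and it determines exactly which annihilators force inertness.

\begin{introthm}\label{intro:B}
Let $\vp\colon(Q,\m,k)\to R$ be any surjective homomorphism of local rings with kernel $I$. Let $J$ be an ideal with $I\subseteq J\subseteq\m$, and set $S=Q/J$. The following are equivalent:
\begin{enumerate}
\item every finitely generated $S$-module is inert by $\vp$;
\item $S$ is inert by $\vp$;
\item $I\cap\m^2\subseteq\m J$, and the natural map $\Tor^R_i(S,k)\to\Coker\pi_i(\vp)$ is surjective for all $i\ges3$.
\end{enumerate}
\end{introthm}

The case $S=R$ is Levin's theorem on large homomorphisms. The argument in \cite{PS} compares inequalities of Poincar\'e series over a Koszul complex. Ours changes variables in a tensor product of two Tate resolutions. This gives an isomorphism of complexes, so it yields the corresponding formula for Bass series too. The modules needed for Theorem~\ref{intro:A}(2) are constructed in Section~\ref{s:test}.

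\section{Background}\label{s:background}

All rings are commutative and noetherian. We fix a surjective homomorphism of local rings $\vp\colon(Q,\m,k)\to R$ with kernel $I$. The facts on dg algebras collected here can be found in \cite[Chapter~1]{GL} and \cite[Sections 6, 7 and 10]{Avramov}.

\begin{chunk}\label{c:inert}
We write $\Dfp(R)$ for the class of complexes of $R$-modules $M$ such that $\h_i(M)$ is finitely generated for all $i$ and zero for $i\ll0$. The ideal $\ann_Q(M)$ is the annihilator of the underlying graded module. Set $\beta^R_i(M)=\rank_k\Tor^R_i(M,k)$ and
\[
\ps^R_M(t)=\sum_i\beta_i^R(M)t^i\,,\qquad
\Delta_M(t)=\ps^Q_M(t)\ps^R_k(t)-\ps^R_M(t)\ps^Q_k(t)\,.
\]
The complex $M$ is \emph{inert by $\vp$} if $\Delta_M(t)=0$. The Bass series of a finitely generated module $M$ is $\bs_R^M(t)=\sum_i\rank_k\Ext^i_R(k,M)\,t^i$.
\end{chunk}

\begin{chunk}\label{c:tate}
A \emph{Tate extension} of a ring $A$ is a dg algebra $A\langle X\rangle$ built by adjoining a finite set $X_i$ of variables in each degree $i\ges1$. These are exterior variables for odd $i$ and divided power variables for even $i$. The monomials in $X$ form a basis over $A$. Each element $a$ of positive even degree has divided powers $a^{(j)}$, with $\del(a^{(j)})=\del(a)a^{(j-1)}$. Base changes and tensor products of Tate extensions are Tate extensions. A \emph{$\Gamma$-morphism} is a map of dg algebras that preserves divided powers. We use two standard properties.
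\begin{enumerate}
\item The subalgebra $A\langle X_{\les i}\rangle$ contains all elements of degree at most $i$, and it is closed under divided powers.
\item A $\Gamma$-morphism $\psi$ extends over the adjunction of a variable $x$, and $x$ may be sent to any element of degree $|x|$ whose boundary is $\psi(\del x)$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:pi}
By a theorem of Gulliksen and Schoeller \cite[Theorem~6.3.5]{Avramov}, the minimal free resolution of the residue field of a local ring is a Tate extension. We fix such resolutions
\[
V=Q\langle Y\rangle\xrightarrow{\ \simeq\ }k\qquad\text{and}\qquad W=R\langle Z\rangle\xrightarrow{\ \simeq\ }k\,.
\]
Thus $\del V\subseteq\m V$ and $\del W\subseteq\m W$, and $\Tor^R(k,k)=k\otimes_RW=k\langle Z\rangle$.

An element of $\Tor^R(k,k)$ is \emph{decomposable} if it lies in the span of the products of two elements of positive degree and the divided powers $a^{(j)}$ with $j\ges2$. This notion does not depend on which argument of Tor is resolved, because the surjective quasi-isomorphisms $k\otimes_RW\leftarrow W\otimes_RW\to W\otimes_Rk$ are $\Gamma$-morphisms. For $i\ges1$, the decomposables of degree $i$ form the subspace $k\langle Z_{<i}\rangle_i$. The quotient of $\Tor^R_i(k,k)$ by this subspace is denoted $\pi_i(R)$, and it has $Z_i$ as a basis. The graded space $\pi_*(R)$ is the homotopy Lie coalgebra of $R$, dual to its homotopy Lie algebra.

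By \ref{c:tate}(2), $\vp$ extends to a $\Gamma$-morphism $\rho\colon V\to W$. It induces the map $\Tor^\vp(k,k)=k\otimes\rho$, and hence maps $\pi_i(\vp)\colon\pi_i(Q)\to\pi_i(R)$. The map $\pi_1(\vp)$ is the surjection $\m/\m^2\to\m/(\m^2+I)$.

With $\varepsilon_i(R)=\rank_k\pi_i(R)$, counting monomials gives
\begin{equation}\label{e:product}
\ps^R_k(t)=\prod_{i\ges1}\frac{(1+t^{2i-1})^{\varepsilon_{2i-1}(R)}}{(1-t^{2i})^{\varepsilon_{2i}(R)}}\,.
\end{equation}
A power series has at most one expression of this form with integer exponents. The ring $R$ is a complete intersection if and only if $\pi_3(R)=0$, and then $\pi_i(R)=0$ for all $i\ges3$; see \cite[Theorem~7.3.3]{Avramov}.
\end{chunk}

\begin{chunk}\label{c:poly}
Let $\bm\xi$ be a finite, possibly empty, set of indeterminates. The corresponding \emph{polynomial extension} of $\vp$ is
\[
\vp'\colon Q'=Q[\bm\xi]_{(\m,\bm\xi)}\longrightarrow R'=R[\bm\xi]_{(\m,\bm\xi)}\,.
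\]
We write $\m'$ for the maximal ideal of $Q'$ and $I'=IQ'$ for the kernel.

The minimal resolution $W'$ of $k$ over $R'$ is obtained from $R'\otimes_RW$ by adjoining variables of degree one that kill $\bm\xi$, and likewise over $Q'$. So $\pi_i(\vp')$ is identified with $\pi_i(\vp)$ for $i\ges2$. Moreover, since $I'=I+\m'I'$ and $Q\cap\m'^2=\m^2$, we have
\begin{equation}\label{e:poly}
I'\cap\m'^2=(I\cap\m^2)+\m'I'\,.
\end{equation}
\end{chunk}

\section{Inertness of modules over a quotient ring}\label{s:criterion}

In this section $J$ is an ideal with $I\subseteq J\subseteq\m$, and $S=Q/J$. We decide when all $S$-modules are inert by $\vp$.

\begin{chunk}\label{c:obstruction}
The map $\vp$ is \emph{large} if $\Tor^\vp(k,k)$ is surjective, or equivalently if every $\pi_i(\vp)$ is surjective. Levin \cite[Theorem~1.1]{Levin} proved that this happens if and only if $\ps^Q_M(t)=\ps^R_M(t)\ps^Q_R(t)$ for all finitely generated $R$-modules $M$. In other words, the spaces $\Coker\pi_i(\vp)$ are the obstructions to the inertness of all $R$-modules.

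For $S$-modules only a quotient of these spaces matters. The surjection $S\to k$ induces maps $\Tor^R_i(S,k)\to\Tor^R_i(k,k)\to\pi_i(R)$, and for $i\ges1$ we set
\[
\Ob_i(S)=\Coker\big(\Tor^R_i(S,k)\longrightarrow\Coker\pi_i(\vp)\big)\,.
\]
Note that $\Ob_1(S)=0$.
\end{chunk}

The following theorem contains Theorem~\ref{intro:B}.

\begin{theorem}\label{t:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item every $M$ in $\Dfp(S)$ is inert by $\vp$;
\item $S$ is inert by $\vp$;
\item $I\cap\m^2\subseteq\m J$ and $\Ob_i(S)=0$ for all $i\ges3$.
\end{enumerate}
When they hold, every finitely generated $S$-module $M$ also satisfies
\[
\bs^M_Q(t)\ps^R_k(t)=\bs^M_R(t)\ps^Q_k(t)\,.
\]
\end{theorem}

The proof comes after three preliminary results. They describe a single dg algebra in two ways, one for each term of $\Delta_M(t)$.

\begin{notation}\label{n:C}
With $V$ and $W$ as in \ref{c:pi}, consider the Tate extensions of $S$
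\[
B=S\otimes_QV=S\langle Y\rangle\qquad\text{and}\qquad C=S\otimes_RW\otimes_QV=B\langle Z\rangle\,.
\]
We have $\del C\subseteq\m C$. The augmentations $S\to k$ and $V\to k$ give a map of dg algebras $\epsilon\colon C\to k\langle Z\rangle$. For $i\ges1$ there is a decomposition
\begin{equation}\label{e:split}
C_i=SZ_i\oplus B\langle Z_{<i}\rangle_i\,.
\end{equation}
The map $C_i\to\pi_i(R)=kZ_i$ induced by $\epsilon$ is the projection onto the first summand, followed by reduction modulo $\m$.
\end{notation}

\begin{lemma}\label{l:kunneth}
There is a homotopy equivalence of complexes of $S$-modules
\[
\bigoplus_{i\ges0}\shift^i(S\otimes_RW)^{\beta^Q_i(k)}\longrightarrow C\,.
\]
For each $i\ges1$, the cokernel of the map $\h_i(C)\to\pi_i(R)$ induced by $\epsilon$ is $\Ob_i(S)$.
\end{lemma}

\begin{proof}
Choose homogeneous cycles $c_\lambda$ of $W\otimes_QV$ whose classes form a $k$-basis of $\h(W\otimes_QV)\cong\Tor^Q(k,k)$. Since $\h(W)=k$, the map
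\[
\bigoplus_\lambda\shift^{|c_\lambda|}W\longrightarrow W\otimes_QV
\]
given by multiplication with the $c_\lambda$ is a quasi-isomorphism. Its source and target are bounded below complexes of free $R$-modules, so it is a homotopy equivalence. Applying $S\otimes_R-$ proves the first assertion.

It also follows that $\h(C)$ is spanned by the products $ab$, where $a$ comes from $\h(S\otimes_RW)=\Tor^R(S,k)$ and $b$ comes from $\h(W\otimes_QV)$. On the classes $a$, the map $\h(\epsilon)$ is the natural map $\Tor^R(S,k)\to\Tor^R(k,k)$. For the classes $b$, consider the commutative square
\[
\begin{array}{ccc}
V\otimes_QV&\xrightarrow{\ \rho\otimes V\ }&W\otimes_QV\\
\big\downarrow&&\big\downarrow\\
V\otimes_Qk&\xrightarrow{\ \rho\otimes k\ }&W\otimes_Qk
\end{array}
\]
in which $W\otimes_Qk=k\langle Z\rangle$. The top and left maps are quasi-isomorphisms. So the images of the classes $b$ under $\h(\epsilon)$ make up the image of $\Tor^\vp(k,k)$.

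If $a$ and $b$ both have positive degree, then the image of $ab$ is decomposable. Hence the image of $\h_i(C)$ in $\pi_i(R)$ is the sum of the images of $\Tor^R_i(S,k)$ and $\pi_i(Q)$.
\end{proof}

\begin{lemma}\label{l:variables}
Let $2\les d\les\infty$, and assume $\Ob_i(S)=0$ for all $i<d$. Then $B\langle Z_{<d}\rangle$ is isomorphic, as a complex of $S$-modules, to a direct sum of shifts of $B$, with one summand $\shift^iB$ for each monomial of degree $i$ in $Z_{<d}$.
\end{lemma}

\begin{proof}
Let $i<d$ and $z\in Z_i$. By Lemma~\ref{l:kunneth} there is a cycle $c_z\in C_i$ whose image in $\pi_i(R)$ is $z$. By \eqref{e:split}, this means
\begin{equation}\label{e:cycle}
c_z\in z+\m SZ_i+B\langle Z_{<i}\rangle\,.
\end{equation}
Let $\widetilde Z=\{\widetilde z\}$ be a copy of $Z_{<d}$. By \ref{c:tate}(2) there is a $\Gamma$-morphism
\[
\theta\colon B\langle\widetilde Z\mid\del\widetilde z=0\rangle\longrightarrow B\langle Z_{<d}\rangle
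\]
that is the identity on $B$ and sends $\widetilde z$ to $c_z$. Its source is the direct sum in the statement, so it suffices to prove that $\theta$ is bijective.

The image of $\theta$ is a subalgebra that contains $B$ and is closed under divided powers. Suppose it contains $B\langle Z_{<i}\rangle$ for some $i<d$. By \eqref{e:cycle} and Nakayama's lemma it contains $Z_i$, and hence $B\langle Z_{\les i}\rangle$. By induction, $\theta$ is surjective. In each degree its source and target are free $S$-modules of the same finite rank, so $\theta$ is bijective.
\end{proof}

The next result says that the first non-zero obstruction gives the first non-zero term of $\Delta_S(t)$.

\begin{proposition}\label{p:first}
If $d\ges2$ is an integer and $\Ob_i(S)=0$ for all $i<d$, then
\[
\Delta_S(t)\equiv\rank_k\Ob_d(S)\cdot t^{d-1}\pmod{t^d}\,.
\]
In particular, one always has
\begin{equation}\label{e:ob2}
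\rank_k\Ob_2(S)=\rank_k\frac{I\cap\m^2}{I\cap\m J}\,.
\end{equation}
\end{proposition}

\begin{proof}
Set $C'=B\langle Z_{<d}\rangle$. By Lemma~\ref{l:kunneth}, the Hilbert series of $\h(C)$ is $\ps^R_S(t)\ps^Q_k(t)$. For $i<d$, the number of monomials of degree $i$ in $Z_{<d}$ is $\beta^R_i(k)$. So by Lemma~\ref{l:variables}, the Hilbert series of $\h(C')$ is congruent to $\ps^Q_S(t)\ps^R_k(t)$ modulo $t^d$. Therefore
\[
\Delta_S(t)\equiv\sum_{i<d}\big(\rank_k\h_i(C')-\rank_k\h_i(C)\big)t^i\pmod{t^d}\,.
\]

The complex $C/C'$ is zero in degrees less than $d$, and $(C/C')_d=SZ_d$. Its boundaries of degree $d$ lie in $\m SZ_d$, because $\del C\subseteq\m C$. They fill this submodule: for $y\in Y_1$ and $z\in Z_d$ we have $\del(yz)\equiv\del(y)z$ modulo $C'$, and the elements $\del(y)$ generate $\m S$. Thus $\h_d(C/C')=\pi_d(R)$.

It follows that $\h_i(C')\cong\h_i(C)$ for $i\les d-2$, and that there is an exact sequence
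\[
\h_d(C)\longrightarrow\pi_d(R)\longrightarrow\h_{d-1}(C')\longrightarrow\h_{d-1}(C)\longrightarrow0\,.
\]
The first map is the one induced by $\epsilon$, so its cokernel is $\Ob_d(S)$ by Lemma~\ref{l:kunneth}. This proves the congruence.

Since $\Ob_1(S)=0$, the congruence always holds for $d=2$. Hence $\rank_k\Ob_2(S)$ is the coefficient of $t$ in $\Delta_S(t)$, which is
\[
\big(\beta_1^Q(S)-\beta_1^R(S)\big)-\big(\beta_1^Q(k)-\beta_1^R(k)\big)\,.
\]
The first difference equals
\[
\rank_k\frac{J}{\m J}-\rank_k\frac{J}{\m J+I}=\rank_k\frac{I}{I\cap\m J}\,.
\]
In the same way the second equals $\rank_k I/(I\cap\m^2)$. Subtracting gives \eqref{e:ob2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
By \eqref{e:ob2}, condition (3) says that $\Ob_i(S)=0$ for all $i\ges1$. Clearly (1) implies (2). If (3) fails, apply Proposition~\ref{p:first} to the least $d$ with $\Ob_d(S)\ne0$ to get $\Delta_S(t)\neq0$. Thus (2) implies (3).

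Assume (3). Lemma~\ref{l:kunneth} and the case $d=\infty$ of Lemma~\ref{l:variables} give a homotopy equivalence of complexes of $S$-modules
\begin{equation}\label{e:equivalence}
\bigoplus_{i\ges0}\shift^i(S\otimes_RW)^{\beta^Q_i(k)}\ \simeq\ \bigoplus_{i\ges0}\shift^i(S\otimes_QV)^{\beta^R_i(k)}\,.
\end{equation}
For $M$ in $\Dfp(S)$, apply $M\otimes_S-$ and take the Hilbert series of the homology. The left side gives $\ps^R_M(t)\ps^Q_k(t)$ and the right side gives $\ps^Q_M(t)\ps^R_k(t)$, so (1) holds. For a module $M$, applying $\Hom_S(-,M)$ to \eqref{e:equivalence} gives the formula for Bass series.
\end{proof}

\begin{remark}\label{r:example}
The conditions in degrees $i\ges3$ are needed even when $Q$ is regular. Take $Q=k[[x,y]]$, $J=(x^2,y^2)$ and $I=\m J=\m^3$. Then $\ps^Q_S(t)=\ps^Q_k(t)=(1+t)^2$ and $\ps^R_k(t)=1+2t+5t^2+\cdots$. As $J/I\cong k^2$, we have
\[
\ps^R_S(t)=1+2t\ps^R_k(t)=1+2t+4t^2+\cdots\,.
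\]
So $\Delta_S(t)=t^2+\cdots$, and $\Ob_3(S)\cong k$.
\end{remark}

\begin{remark}
Filtering $M\otimes_RW\otimes_QV$ by the degree in $W$ gives a spectral sequence that proves Lescot's inequality, so the use of this complex is in the spirit of \cite{Lescot}. That paper is cited here through the account in \cite{PS}. No priority is claimed for the equivalence of (1) and (2) in Theorem~\ref{t:criterion}, should it appear there.
\end{remark}

\section{Test modules over polynomial extensions}\label{s:test}

We now construct quotient rings whose obstruction in degree two vanishes, and whose obstructions in any prescribed finite range of higher degrees are as large as possible.

\begin{theorem}\label{t:test}
For every integer $r\ges1$ there are a polynomial extension $\vp'\colon Q'\to R'$ of $\vp$ and an $\m'$-primary ideal $J\supseteq I'$ of $Q'$ such that
\begin{enumerate}
\item $I'\cap\m'^2\subseteq\m'J$;
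\item the map $\Tor_i^{R'}(Q'/J,k)\to\pi_i(R')$ is zero for $3\les i<r$.
\end{enumerate}
\end{theorem}

The ideal forces (1) by generic equations, in the manner of Hochster's forcing algebras~\cite{Hochster}. These equations are chosen to be as simple as possible outside a locus of codimension $r$. Making the bad locus small in this way is a device familiar from Totaro's approximation of classifying spaces~\cite{Totaro}.

\begin{notation}\label{n:test}
Let $x_1,\dots,x_e$ generate $\m$. Choose generators $f_1,\dots,f_n$ of $I$, not necessarily minimal, such that $f_1,\dots,f_c$ generate $I\cap\m^2$. Write
\[
f_s=\sum_{j=1}^eb_{sj}x_j\qquad\text{with $b_{sj}\in Q$, and with $b_{sj}\in\m$ for $s\les c$.}
\]
Below, the indices range over $1\les j\les e$, $1\les s\les n$ and $1\les p,q\les r$.

Let $\bm\xi$ consist of the indeterminates $u_p$, $v_{jp}$, and $a_{spq}$ for $p<q$. Put $a_{sqp}=-a_{spq}$ and $a_{spp}=0$. In $Q[\bm\xi]$ define
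\[
h_j=x_j-\sum_pu_pv_{jp}\qquad\text{and}\qquad g_{sp}=\sum_jb_{sj}v_{jp}+\sum_qa_{spq}u_q\,.
\]
Since $\sum_{p,q}a_{spq}u_pu_q=0$, we have
\begin{equation}\label{e:relation}
f_s=\sum_jb_{sj}h_j+\sum_pu_pg_{sp}\,.
\end{equation}

Set $T=R[\bm\xi]$ and $\overline T=T/(h_j,g_{sp})$. Let $\p$ be the ideal of $T$ generated by $\m$ and all the $v_{jp}$ and $a_{spq}$. It contains the $h_j$ and the $g_{sp}$, so there is a surjection
\[
\overline T\longrightarrow D=T/\p=k[u_1,\dots,u_r]\,.
\]

Adjoin to $T$ variables $\eta_j$ and $\gamma_{sp}$ of degree one, with $\del\eta_j=h_j$ and $\del\gamma_{sp}=g_{sp}$. As $f_s=0$ in $T$, formula \eqref{e:relation} shows that the elements
\[
\sigma_s=\sum_jb_{sj}\eta_j+\sum_pu_p\gamma_{sp}
\]
are cycles. Adjoin variables $\tau_s$ of degree two with $\del\tau_s=\sigma_s$. The result is a Tate extension
\[
L=T\langle\eta_j,\gamma_{sp},\tau_s\rangle\qquad\text{with}\qquad\h_0(L)=\overline T\,.
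\]
Finally, let $G$ be a resolution of $\overline T$ by finite free $T$-modules, and let $\alpha\colon L\to G$ be a chain map inducing the identity on $\h_0$.
\end{notation}

The complex $L$ need not be a resolution, but it detects the classes in $\Ext_T^i(\overline T,D)$ for $i<r$.

\begin{lemma}\label{l:detect}
For $i<r$, the following map induced by $\alpha$ is injective:
\[
\h^i\big(\Hom_T(G,D)\big)\longrightarrow\h^i\big(\Hom_T(L,D)\big)\,.
\]
\end{lemma}

\begin{proof}
Fix $p$. We first show that $\h_i(L)[u_p^{-1}]=0$ for $i>0$.

The ring $T[u_p^{-1}]$ is a polynomial ring over $R[u_1,\dots,u_r][u_p^{-1}]$ in the variables $v$ and $a$. Call the variables $v_{jp}$, and the variables $a_{sqp}$ with $q\neq p$, \emph{distinguished}. The polynomials $h_j+u_pv_{jp}$, and the polynomials $g_{sq}-u_pa_{sqp}$ with $q\ne p$, involve no distinguished variables. So we may take the elements $h_j$ and $g_{sq}$, for $q\ne p$, as polynomial variables in place of the distinguished ones. In particular they form a regular sequence, and their Koszul complex $K$ has no homology in positive degrees.

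In the basis of $L_1[u_p^{-1}]$ we may replace each $\gamma_{sp}$ by $\sigma_s$. Then $L[u_p^{-1}]$ becomes the tensor product of $K$ with the complexes
\[
T[u_p^{-1}]\langle\sigma_s,\tau_s\mid\del\sigma_s=0,\ \del\tau_s=\sigma_s\rangle\qquad\text{for }1\les s\les n\,.
\]
Each of these is homotopy equivalent to $T[u_p^{-1}]$, because $\del(\tau_s^{(m)})=\sigma_s\tau_s^{(m-1)}$ for all $m\ges1$. This proves the claim.

Let $N$ be the mapping cone of $\alpha$. It is a non-negatively graded complex of finite free $T$-modules. By the claim, each $\h_\nu(N)$ is annihilated by a power of $(u_1,\dots,u_r)$. The sequence $u_1,\dots,u_r$ is $D$-regular, so by \cite[Proposition~1.2.10]{BH} we have $\Ext^\mu_T(\h_\nu(N),D)=0$ for $\mu<r$ and all $\nu$. The first quadrant spectral sequence
\[
\Ext^\mu_T(\h_\nu(N),D)\Longrightarrow\h^{\mu+\nu}\big(\Hom_T(N,D)\big)
\]
gives $\h^i(\Hom_T(N,D))=0$ for $i<r$. By the long exact sequence of the cone, this module surjects onto the kernel of the map in the statement.
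\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:test}]
Let $\vp'$ be the polynomial extension defined by the set $\bm\xi$ of Notation~\ref{n:test}, and put $J_0=(h_j,g_{sp})Q'\subseteq\m'$. We first prove (1) and (2) for $J_0$, and then enlarge it to an $\m'$-primary ideal.

By \eqref{e:relation}, we have $f_s\in J_0$ for all $s$, and $f_s\in\m'J_0$ for $s\les c$. Thus $I'\subseteq J_0$, and (1) holds for $J_0$ by \eqref{e:poly}. Note that $Q'/J_0=R'\otimes_T\overline T$.

For (2), let $U$ be obtained from $T\otimes_RW=T\langle Z\rangle$ by adjoining variables of degree one that kill the indeterminates $v_{jp}$ and $a_{spq}$. The complex $T\otimes_RW$ resolves $k[\bm\xi]$, so $U$ is a free resolution of $D$ over $T$. It satisfies $\del U\subseteq\p U$. Localizing $U$ and adjoining variables that kill $u_1,\dots,u_r$ gives the minimal resolution $W'$ of $k$ over $R'$.

Choose a chain map $\kappa\colon G\to U$ lifting $\overline T\to D$. The natural map from $\Tor^{R'}(Q'/J_0,k)$ to $\Tor^{R'}(k,k)$ is then the map induced in homology by
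\begin{equation}\label{e:tormap}
G\otimes_Tk\xrightarrow{\ \kappa\otimes k\ }U\otimes_Tk\subseteq W'\otimes_{R'}k\,.
\end{equation}

The elements $h_j$ and $g_{sp}$ lie in $\p=\del(U_1)$, and $\h_1(U)=0$. So \ref{c:tate}(2) provides a $T$-linear $\Gamma$-morphism $\psi\colon L\to U$. The chain maps $\psi$ and $\kappa\alpha$ agree on $\h_0$. They are therefore homotopic, since $L$ is a non-negatively graded complex of free modules and $U$ is a resolution.

Fix $i$ with $3\les i<r$, and fix $z\in Z_i$. Let $z^*\colon U_i\to D$ be the $T$-linear map that takes the coefficient of $z$ in the monomial basis and reduces it modulo $\p$. It is a cocycle in $\Hom_T(U,D)$, because $\del U\subseteq\p U$. All the variables of $L$ have degree at most two. By \ref{c:tate}(1), the image of $\psi$ involves only variables of $U$ of degree at most two, and so $z^*\psi=0$. Hence $z^*\kappa\alpha$ is a coboundary. By Lemma~\ref{l:detect}, so is $z^*\kappa$.

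Thus $z^*\kappa$ factors through the differential $G_i\to G_{i-1}$. Consequently $(z^*\kappa)\otimes_Tk$ vanishes on the cycles of degree $i$ in $G\otimes_Tk$. This holds for every $z\in Z_i$, so \eqref{e:tormap} takes those cycles to decomposable elements. This proves (2) for $J_0$.

Finally, set $F=(Q'/J_0)\otimes_{R'}W'$. By the Artin--Rees lemma there is an integer $l\ges1$ such that
\[
\del(F_i)\cap\m'^{\,l}F_{i-1}\subseteq\m'\del(F_i)\qquad\text{for all }i<r\,.
\]
Put $J=J_0+\m'^{\,l}$. This ideal is $\m'$-primary, contains $I'$, and satisfies (1).

For $i<r$, a class in $\Tor^{R'}_i(Q'/J,k)=\h_i(F/\m'^{\,l}F)$ is represented by an element $w\in F_i$ with $\del w\in\m'^{\,l}F_{i-1}$. By the choice of $l$, there is $w'\in\m'F_i$ with $\del w=\del w'$. The cycle $w-w'$ of $F$ has the same image as $w$ in $F/\m'F=\Tor^{R'}(k,k)$. Therefore (2) for $J$ follows from (2) for $J_0$.
\end{proof}

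\section{Quasi-complete intersection homomorphisms and beyond}\label{s:qci}

We now combine the two preceding sections, and then apply the result to q.c.i.\ homomorphisms.

\begin{chunk}\label{c:qci}
Let $E$ be the Koszul complex on a minimal generating set of $I$. The map $\vp$ is \emph{q.c.i.} if $\h_1(E)$ is a free $R$-module and the canonical map $\bigwedge_R\h_1(E)\to\h(E)$ is bijective. We use the following known facts.
\begin{enumerate}
\item The map $\vp$ is q.c.i.\ if and only if $\pi_i(\vp)$ is bijective for all $i\ges3$. The forward implication is in \cite[Theorem~5.3]{AHS}. The equivalence is due to Briggs \cite[Theorem~33]{Briggs}; see also the introduction of \cite{SW}.
\item If $\vp$ is q.c.i., then \eqref{e:formula} holds for $M=k$, by \cite[Theorem~6.1]{AHS}. Hence a complex $M$ in $\Dfp(R)$ satisfies \eqref{e:formula} if and only if it is inert by $\vp$.
\item If $\vp$ is q.c.i., then so is each of its polynomial extensions, by flat base change \cite[Lemma~1.3]{AHS}.
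\end{enumerate}
\end{chunk}

\begin{theorem}\label{t:main}
For a surjective homomorphism of local rings $\vp\colon(Q,\m,k)\to R$ with kernel $I$, the following are equivalent:
\begin{enumerate}
\item $\pi_i(\vp)$ is surjective for all $i\ges3$;
\item for every polynomial extension $\vp'\colon Q'\to R'$, including $\vp$ itself, each $M$ in $\Dfp(R')$ with $I'\cap\m'^2\subseteq\m'\ann_{Q'}(M)$ is inert by $\vp'$;
\item the assertion in \textup{(2)} holds for cyclic modules of finite length.
\end{enumerate}
When these hold, a cyclic $R$-module $M$ is inert by $\vp$ if and only if $I\cap\m^2\subseteq\m\ann_Q(M)$.
\end{theorem}

\begin{proof}
Assume (1). By \ref{c:poly}, condition (1) passes to $\vp'$, so in proving (2) we may take $\vp'=\vp$. We may also assume $M\ne0$. Then $J=\ann_Q(M)$ satisfies $I\subseteq J\subseteq\m$, and $M$ is in $\Dfp(S)$ for $S=Q/J$. For $i\ges3$, the space $\Ob_i(S)$ is a quotient of $\Coker\pi_i(\vp)=0$. So condition (3) of Theorem~\ref{t:criterion} reduces to the inclusion $I\cap\m^2\subseteq\m J$. That theorem now gives both (2) and the assertion on cyclic modules.

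Clearly (2) implies (3).

Assume (3), and fix $i\ges3$. Take $\vp'$ and $J$ from Theorem~\ref{t:test} with $r=i+1$. By (3), the module $S=Q'/J$ is inert by $\vp'$. Theorem~\ref{t:criterion}, applied to $\vp'$, shows that
\[
\Tor^{R'}_i(S,k)\longrightarrow\Coker\pi_i(\vp')
\]
is surjective. This map is zero by Theorem~\ref{t:test}(2). Hence $\pi_i(\vp')$ is surjective, and so is $\pi_i(\vp)$ by \ref{c:poly}.
\end{proof}

The forward implication below strengthens the theorem of Pollitz and \c{S}ega for q.c.i.\ maps. The reverse implication is a converse to it.

\begin{corollary}\label{cor:qci}
The map $\vp$ is q.c.i.\ if and only if the following holds: for every polynomial extension $\vp'\colon Q'\to R'$, each finitely generated $R'$-module $M$ with $I'\cap\m'^2\subseteq\m'\ann_{Q'}(M)$ satisfies \eqref{e:formula}, with $Q'$ and $R'$ in place of $Q$ and $R$.
\end{corollary}

\begin{proof}
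If $\vp$ is q.c.i., then these modules are inert by \ref{c:qci}(1) and Theorem~\ref{t:main}. They satisfy \eqref{e:formula} by \ref{c:qci}(2) and \ref{c:qci}(3).

Conversely, assume the stated condition. The module $k$ satisfies the inclusion for every $\vp'$. Dividing \eqref{e:formula} for $M$ by \eqref{e:formula} for $k$ shows that all the modules in the statement are inert. By Theorem~\ref{t:main}, $\pi_i(\vp)$ is surjective for $i\ges3$.

Since $1-t=(1-t^2)/(1+t)$, formula \eqref{e:formula} for $k$ shows that $\ps^R_k(t)/\ps^Q_k(t)$ is a product of integer powers of $1+t$ and $1-t^2$. By uniqueness of the exponents in \eqref{e:product}, we get $\varepsilon_i(Q)=\varepsilon_i(R)$ for $i\ges3$. So $\pi_i(\vp)$ is bijective for $i\ges3$, and $\vp$ is q.c.i.\ by \ref{c:qci}(1).
\end{proof}

In the next application the ring $Q$ is arbitrary. By \ref{c:qci}(1), the map is not q.c.i.\ unless $Q$ is also a complete intersection.

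\begin{corollary}\label{cor:ci}
Assume $R$ is a complete intersection of embedding dimension $e$ and codimension $c$. Every $M$ in $\Dfp(R)$ with $I\cap\m^2\subseteq\m\ann_Q(M)$ satisfies
\[
\ps^Q_M(t)=\ps^Q_k(t)\cdot\ps^R_M(t)\cdot\frac{(1-t^2)^c}{(1+t)^e}\,.
\]
\end{corollary}

\begin{proof}
Here $\pi_i(R)=0$ for $i\ges3$, so $M$ is inert by Theorem~\ref{t:main}. It remains to use Tate's formula $\ps^R_k(t)=(1+t)^e(1-t^2)^{-c}$ from \cite{Tate}.
\end{proof}

\begin{remark}
Suppose $R$ has finite projective dimension over $Q$, as it does when $Q$ is regular. Then condition (1) of Theorem~\ref{t:main} holds if and only if $I$ is generated by a regular sequence; see \cite[Lemma~2.4]{SW}. So among ideals $I\subseteq\m^2$ of finite projective dimension, those generated by regular sequences are the only ones for which Shamash's hypothesis implies inertness over all polynomial extensions.
\end{remark}

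We close with two examples showing that the qualifications in the converse statements are needed.

\begin{remark}
For modules that are not cyclic, the annihilator does not determine inertness. Let $Q=k[[x,y]]$ and $I=(xy)$. The modules $Q/(x)$ and $Q/(y)$ are inert by Theorem~\ref{t:main}, and hence so is their direct sum. This sum has the same annihilator as $R$, which is not inert.
\end{remark}

\begin{remark}\label{r:variables}
Polynomial extensions cannot be omitted from Theorem~\ref{t:main}. Let $Q=k[[x,y]]$ and $I=\m^2$. Suppose $J\subseteq\m$ and $\m^2\subseteq\m J$. Since $\m^2/\m^3$ has rank three, the image of $J$ in $\m/\m^2$ must have rank two, so $J=\m$. Thus the only modules with $I\subseteq\m\ann_Q(M)$ are $k$-vector spaces, and they are all inert. However, $\pi_3(Q)=0$ and $\pi_3(R)\ne0$, so $\pi_3(\vp)$ is not surjective.
\end{remark}

\end{document}
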